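\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\e{\epsilon}
\def\E{{\bf E}}
\def\Pr{\mbox{{\bf Pr}}}
\def\whp{{\bf whp}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\proofstart}{\noindent{\bf Proof\hspace{2em}}}
\newcommand{\proofend}{\hspace*{\fill}\mbox{$\Box$}\medskip}
\newcommand{\rdown}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}
\title{{\bf Packing Hamilton Cycles in Random Hypergraphs: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A type $\ell$ Hamilton cycle in a $k$-uniform hypergraph is obtained by
placing the vertices around a circle and taking every $\ell$-th interval of
$k$ consecutive vertices. We give a short, self-contained proof of a theorem
of Frieze and Krivelevich: if $\ell\le k\le 2\ell$ and $np/\log^2n\to\infty$,
then with high probability edge disjoint type $\ell$ Hamilton cycles cover
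all but an $O((\log^2n/(np))^{1/4})$ fraction of the edges of the random
hypergraph $H(n,p,k)$. The hardest case, $k=2\ell$, has so far rested on
substantial packing theorems for graphs. Here it follows from the same cut
estimate as the other cases, together with a random relabelling and one
exchange argument.
\end{abstract}

\section{Introduction}
How many edge disjoint Hamilton cycles a random graph contains is by now
well understood. Frieze and Krivelevich \cite{FK05} showed that in a dense
$G(n,p)$ such cycles cover almost all edges \whp.\footnote{We write \whp\ for
``with probability tending to $1$ as $n\to\infty$'', and $a\gg b$ for
$a/b\to\infty$. Logarithms are natural.} Knox, K\"uhn and Osthus \cite{KKO1}
extended this to all $p\gg\log n/n$, using Tutte's factor theorem, the van
der Waerden bound on permanents and a quantitative form of P\'osa's rotation
method. The exact number of cycles was then determined in
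\cite{KKO2,KS,KO}. Ferber, Kronenberg and Long \cite{FKL} found a shorter
proof of the approximate result for $p\gg\log^4n/n$, which takes the
Hamiltonicity of random digraphs as an input.

We are concerned with the same question for hypergraphs. Fix integers
$k\ge2$ and $1\le\ell\le k$, assume that $\ell$ divides $n$, and put
$\nu=n/\ell$. A {\em type $\ell$ Hamilton cycle} on $[n]$ is the image, under
a permutation of $[n]$, of the hypergraph with edges
\begin{equation}\label{cycle}
E_i=\{(i-1)\ell+1,\ldots,(i-1)\ell+k\}\pmod n,\qquad i=1,\ldots,\nu.
\end{equation}
For $\ell=k$ this is a perfect matching. In the random hypergraph $H(n,p,k)$
the $k$-subsets of $[n]$ are edges independently, each with probability $p$.
We prove the main theorem of Frieze and Krivelevich \cite[Theorem 2]{FK10},
with its full range of parameters and its error term.

\begin{theorem}\label{main}
Let $k\ge2$, $\ell\le k\le2\ell$ and $np\gg\log^2n$, and put
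$$\e=8k\left(\frac{\log n}{(np)^{1/2}}\right)^{1/2}.$$
Then \whp\ $H(n,p,k)$ has at least $(1-7\e)\binom nkp/\nu$ edge disjoint type
$\ell$ Hamilton cycles.
\end{theorem}

The proof in \cite{FK10} splits the hypergraph into many random graphs. When
$k<2\ell$ these graphs are bipartite and only perfect matchings are required.
When $k=2\ell$ they must be packed with Hamilton cycles, and for this
\cite{FK10} appeals to \cite{FK05}. However, the graphs have density
$O(n^{-1/2})$, which is outside the range in which that result is quoted; the
abstract of the journal version \cite{FK12} announces a slightly weaker
result for this case. The simplest earlier way we know to complete the
argument is to import a packing theorem for sparse random graphs, such as
that of \cite{KKO1}, which must then be made quantitative to give the stated
error term. The theorem of \cite{FKL} does not suffice, since the average
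degree of the graphs may be only slightly larger than $\log n$.

For $k\ge3$, much smaller values of $p$ have been reached for perfect
matchings by Ferber and Vu \cite{FV}, and for loose cycles ($\ell=k-1$) by
Ferber, Luh, Montealegre and Nguyen \cite{FLMN}. Both papers build on
threshold theorems for a single matching or cycle, and neither treats
$k=2\ell$.

Our proof quotes only the Chernoff bounds, the Max-Flow Min-Cut theorem and
K\"onig's theorem that a regular bipartite graph splits into perfect
matchings. For $k<2\ell$ it is the argument of \cite{FK10}, with three cases
merged into one. The new part is the case $k=2\ell$, where we use three
observations.
\begin{itemize}
\item We are free to choose the graphs into which the hypergraph is split,
and we make them essentially tripartite. Three bipartite matchings form a
$2$-factor, and by symmetry it has few cycles. Neither Tutte's theorem nor
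permanents are needed.
\item The cut estimate that produces the matchings also shows that the unused
edges expand, whichever edges have been used.
\item We measure progress by the total number of edges missing from the
cycles, and we rotate only spanning paths, padded with temporary edges. There
is then no need to extend paths, to prove connectivity, or to limit the
number of rotations.
\end{itemize}

Several ingredients are borrowed. The random splitting and the flow
computation come from \cite{FK10}. Splitting into layered graphs with two
edge probabilities appears in \cite{FKL}, and a coupling like that of
Lemma~\ref{split} in \cite{FLMN}. Rotations and their combination with
sprinkling are due to P\'osa \cite{Posa}, and temporary edges are a familiar
device. The work closest to our treatment of $k=2\ell$ is that of Krivelevich
and Samotij \cite{KS}. They also overlay matchings, one of them uniformly
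random, to get few components (an idea that goes back to Karp \cite{Karp}),
and, like \cite{KKO1}, they rotate using the edges that are currently unused.

Section \ref{hyper} proves Theorem \ref{main} apart from one lemma on graphs,
which is proved in Section \ref{graphs}. Section \ref{remarks} contains some
closing comments.

\section{Random hypergraphs}\label{hyper}
Throughout, $n$ is large and implied constants depend only on $k$. An event is
{\em very likely} if its probability is $1-O(n^{-k})$. Put
$$d=(np)^{1/2},\qquad q=d/n.$$
Then $p=dq$ and $\log n\ll d\le n^{1/2}$, so
\begin{equation}\label{par}
\e^2d=64k^2\log n,\qquad n^{-1/4}\le\e=o(1),\qquad \e d\to\infty.
\end{equation}
The last relation absorbs all rounding errors below. We use the Chernoff
bounds in the following form (see \cite{McD}). If $Z$ is a sum of independent
random variables with values in $[0,1]$ and $\mu\ge\E Z$, then
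$$\Pr(Z\le(1-\e)\E Z)\le e^{-\e^2\E Z/2},\qquad
\Pr(Z\ge(1+\e)\mu)\le e^{-\e^2\mu/3}.$$

A {\em template} is a random $k$-uniform hypergraph on $[n]$ in which each
$k$-set $E$ appears independently with some probability $w(E)\le2q$, and
whose expected number of edges $W=\sum_Ew(E)$ is $\Theta(qn^2)$.

\begin{lemma}\label{split}
Suppose that some template $T$ very likely has $t$ edge disjoint type $\ell$
Hamilton cycles. Then \whp\ $H(n,p,k)$ has at least $(1-2\e)\binom nkp\,t/W$
such cycles.
\end{lemma}
\proofstart
Let $r=\rdown{\binom nkp/((1+\e)W)}$. Then $r=\Theta(dn^{k-2})$ and
$r\ge(1-2\e)\binom nkp/W$. Take independent uniformly random permutations
$\pi_1,\ldots,\pi_r$ of $[n]$, and for each $k$-set $E$ put
$L(E)=\sum_iw(\pi_i(E))$. Its mean is $rW/\binom nk\le p/(1+\e)$. The
Chernoff bound for $L(E)/(2q)$, with $\mu=d/(2+2\e)$, gives
$$\Pr(L(E)\ge p)\le e^{-\e^2d/12}<n^{-k}.$$
We may therefore fix the permutations so that $L(E)<p$ for every $E$.

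For each $E$ choose disjoint intervals $I_1(E),\ldots,I_r(E)\subseteq[0,p]$,
where $I_i(E)$ has length $w(\pi_i(E))$. Let the variables $\xi_E$ be
independent and uniform on $[0,1]$. Then $\{E:\xi_E\le p\}$ is distributed as
$H(n,p,k)$, and it contains the edge disjoint hypergraphs
$T_i=\{E:\xi_E\in I_i(E)\}$. Each $T_i$ is distributed as $\pi_i^{-1}(T)$.
Since $r=o(n^k)$, \whp\ every $T_i$ has $t$ edge disjoint type $\ell$
Hamilton cycles.
\proofend

To prove Theorem \ref{main} it is now enough to find a template for which
\begin{equation}\label{goal}
t\ge(1-5\e)W/\nu.
\end{equation}

\noindent{\bf Case 1:} $\ell\le k<2\ell$.

Each edge $E_i$ in \eqref{cycle} contains exactly one multiple of $\ell$,
namely $i\ell$. The sets $D_i=E_i\setminus\{i\ell\}$ are distinct, as
$k\ge2$, and so are the $\nu^2$ sets $D_i\cup\{j\ell\}$, $i,j\in[\nu]$.
\begin{description}
\item[$A_1$:] Let $G$ be a random bipartite graph between two copies of
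$[\nu]$, with edge probability $q$. Let $T$ have the edge $D_i\cup\{j\ell\}$
for each edge $(i,j)$ of $G$. Thus $W=\nu^2q$.
\item[$A_2$:] By Lemma \ref{match} below (which applies because $\ell\ge2$),
$G$ very likely has $t=\rdown{(1-\e)\nu q}$ edge disjoint perfect matchings.
\end{description}
A perfect matching of $G$ gives a copy of \eqref{cycle} in $T$, with the
multiples of $\ell$ permuted among themselves. Disjoint matchings give edge
disjoint copies, and \eqref{goal} holds.

The matchings come from the following estimate, which we shall use again in
Section \ref{graphs}. We write $\bar U$ for the complement of a vertex set
$U$, and $e_G(X,Y)$ for the number of edges of $G$ between disjoint sets $X$
and $Y$.

\begin{lemma}\label{cut}
Let $K$ be a graph on at most $n$ vertices, and let $G$ keep each edge of $K$
independently with probability $q$. Very likely
$$e_G(S,\bar U)\ge(1-\e)\,q\,e_K(S,\bar U)$$
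for all vertex sets $S\subseteq U$ with $|U|\le3|S|$ and
$e_K(S,\bar U)\ge\nu|S|/8$.
\end{lemma}
\proofstart
There are at most $n^{3s}$ such pairs $S,U$ with $|S|=s\ge1$. By the Chernoff
bound and \eqref{par}, each of them fails with probability at most
$e^{-\e^2q\nu s/16}\le n^{-4ks}$. Finally,
$\sum_{s\ge1}n^{(3-4k)s}=O(n^{-k})$.
\proofend

\begin{lemma}\label{match}
Let $\nu/4\le m\le n/2$. A random bipartite graph $G$ with sides $A,B$ of
size $m$ and edge probability $q$ very likely has $t=\rdown{(1-\e)mq}$ edge
disjoint perfect matchings.
\end{lemma}
\proofstart
By K\"onig's theorem it is enough to find a $t$-regular spanning subgraph.
Join a source to $A$ and a sink to $B$ by edges of capacity $t$, and direct
the edges of $G$ from $A$ to $B$ with capacity $1$. By the Max-Flow Min-Cut
theorem the subgraph exists if
$$e_G(X,Y)\ge t(|X|+|Y|-m)\qquad\text{for all }X\subseteq A,\ Y\subseteq B.$$
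We may assume that $|X|+|Y|>m$ and, by symmetry, that $|X|\le|Y|$. Then
$|Y|>m/2\ge\nu/8$ and $|B\setminus Y|<|X|$. Lemma \ref{cut}, with $K$ complete
bipartite, $S=X$ and $U=X\cup(B\setminus Y)$, gives
$$e_G(X,Y)\ge(1-\e)q|X||Y|\ge(1-\e)qm(|X|+|Y|-m),$$
where the second inequality is $(m-|X|)(m-|Y|)\ge0$.
\proofend

\noindent{\bf Case 2:} $k=2\ell$.

Let $K$ be the complete tripartite graph on $[\nu]$ whose classes are as
equal as possible, and put
$$m=\rdown{\nu/3},\qquad t=\rdown{(1-2\e)mq},\qquad g=t\rdown{\log^2n}.$$
Note that $K$ has at most $\nu^2/3$ edges and minimum degree at least $2m$.
\begin{description}
\item[$B_1$:] Let $G_0$ keep each edge of $K$ independently with probability
$q$. Let $G_1,\ldots,G_g$ be copies of $G(\nu,\e q/g)$, independent of each
other and of $G_0$. Put $G=G_0\cup G_1\cup\cdots\cup G_g$.
\item[$B_2$:] Partition $[n]$ into sets $X_1,\ldots,X_\nu$ of size $\ell$, and
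let $T$ have the edge $X_i\cup X_j$ for each edge $ij$ of $G$. This is a
template, with $W\le(1/3+\e/2)\nu^2q$.
\end{description}
\begin{lemma}\label{ham}
The graph $G$ very likely has $t$ edge disjoint Hamilton cycles.
\end{lemma}
Listing the sets $X_i$ in the order of a Hamilton cycle of $G$ gives a type
$\ell$ Hamilton cycle of $T$, and edge disjointness is preserved. Since
$t\ge(1-3\e)\nu q/3$, we again have \eqref{goal}. So Theorem \ref{main}
follows from Lemma \ref{ham}.

\section{Random graphs}\label{graphs}
Here we prove Lemma \ref{ham}, keeping the notation of Case 2. We identify
graphs on $[\nu]$ with their edge sets. A {\em partial packing} in such a
graph is a sequence $F_1,\ldots,F_t$ of edge disjoint subgraphs, each of which
is contained in some Hamilton cycle of the {\em complete} graph on $[\nu]$.
Its {\em deficit} is $\sum_i(\nu-|F_i|)$. We want a partial packing of deficit
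zero, and we obtain it as follows.
\begin{description}
\item[$C_1$:] Expose $G_0$. Very likely it satisfies the conclusion of
Lemma~\ref{cut} and has a partial packing of deficit at most $g$
(Lemma~\ref{start} below).
\item[$C_2$:] Add $G_1,\ldots,G_g$ one at a time. As long as the deficit is
positive, there are at least $\e^2m^2/9$ pairs, any one of which allows us to
lower it (Lemma~\ref{boost} below).
\end{description}
Given the earlier graphs, the next $G_j$ misses all of these pairs with
probability at most
$$\exp\left\{-\frac{\e^2m^2}{9}\cdot\frac{\e q}{g}\right\}
\le\exp\left\{-\frac{\e^3m}{9\log^2n}\right\}\le\exp\{-n^{1/5}\},$$
because $g\le mq\log^2n$ and $\e\ge n^{-1/4}$. As $g\le n$, the deficit very
likely drops at every step until it is zero. It remains to prove the two
lemmas used in $C_1$ and $C_2$.

\begin{lemma}\label{start}
Very likely $G_0$ has a partial packing of deficit at most $g$.
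\end{lemma}
\proofstart
Fix sets $V_1,V_2,V_3$ of size $m$, one in each class of $K$. By
Lemma~\ref{match}, very likely we can choose $t$ edge disjoint perfect
matchings of $G_0$ between each two of these sets. The $i$-th matchings of the
three pairs together form a $2$-regular graph on $3m\ge\nu-2$ vertices. Its
cycles correspond to the cycles of the permutation $\sigma_i$ of $V_1$
obtained by following the matchings around $V_1\to V_2\to V_3\to V_1$.

Now take an independent uniformly random permutation $\pi$ of $V_1$, and
replace each edge $xy$ of $G_0$ with $x\in V_3$, $y\in V_1$ by $x\pi(y)$,
carrying the matchings along. This does not change the distribution of $G_0$,
and it replaces each $\sigma_i$ by the uniformly random permutation
$\pi\circ\sigma_i$.

The number $c$ of cycles of a uniformly random permutation of $m$ points
satisfies $\E\,2^c=\prod_{j=1}^m(1+1/j)=m+1$. (Insert the points one at a
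time; the $j$-th starts a new cycle with probability $1/j$, independently of
the past.) By Markov's inequality and a union bound, very likely all $t$ of
the $2$-regular graphs have at most $\log^2n-3$ cycles. Deleting one edge from
each cycle turns the $i$-th graph into a union $F_i$ of vertex disjoint paths
with $\nu-|F_i|\le\rdown{\log^2n}$.
\proofend

For the second lemma we need P\'osa's lemma \cite{Posa}, and we include its
proof.

\begin{lemma}\label{posa}
Suppose that a graph $\Gamma$ has a Hamilton path $P$ starting at $x$. Then
there are vertex sets $\emptyset\ne S\subseteq U$ with $|U|\le3|S|$ and
$e_\Gamma(S,\bar U)=0$ such that $\Gamma$ has a Hamilton path from $x$ to each
vertex of $S$.
\end{lemma}
\proofstart
If $v_1\ldots v_\nu$ is a Hamilton path and $v_jv_\nu\in\Gamma$, the
{\em rotation with pivot} $v_j$ produces the Hamilton path
$v_1\ldots v_jv_\nu v_{\nu-1}\ldots v_{j+1}$ (we allow $j=\nu-1$). Let $S$ be
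the set of last vertices of the paths obtainable from $P$ by zero or more
rotations, and let $U$ consist of $S$ and its neighbours on $P$.

Suppose that $v\notin U$ is adjacent in $\Gamma$ to a vertex of $S$. Then some
sequence of rotations starting from $P$ uses $v$ as a pivot; consider the
first time it does so. A rotation changes the neighbours along the path only
for the pivot and the old and new last vertices. Since $v\notin S$, at this
time $v$ still has the same neighbours as on $P$. The rotation with pivot $v$
makes one of them the last vertex, so $v\in U$, a contradiction.
\proofend

\begin{lemma}\label{boost}
Suppose that $G_0$ satisfies the conclusion of Lemma \ref{cut}, and let
$F_1,\ldots,F_t$ be a partial packing of positive deficit in a graph
$G'\supseteq G_0$ on $[\nu]$. Then for at least $\e^2m^2/9$ pairs $xy$, the
graph $G'\cup\{xy\}$ has a partial packing of smaller deficit.
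\end{lemma}
\proofstart
Say $|F_1|<\nu$. Then $F_1$ lies in a Hamilton path $P$ of the complete graph;
we think of the edges of $P\setminus F_1$ as temporary. Put
$$F=F_1\cup\cdots\cup F_t,\qquad \Gamma=P\cup(G_0\setminus F).$$
Apply Lemma \ref{posa} to any Hamilton path of $\Gamma$, starting at either
end. Every edge of $G_0$ between $S$ and $\bar U$ lies in $F$, which has
maximum degree at most $2t$. Hence $e_{G_0}(S,\bar U)\le2t|S|$. If
$|S|\le\e m/2$, then $e_K(S,\bar U)\ge(2m-3|S|)|S|\ge2(1-\e)m|S|$, and
Lemma~\ref{cut} gives the contradiction
$$e_{G_0}(S,\bar U)\ge2(1-\e)^2mq|S|>2t|S|.$$
So $|S|>\e m/2$. Use this first at one end of $P$, and then at each of the
vertices so obtained. We get at least $\e^2m^2/8$ unordered pairs $xy$ that
are the ends of a Hamilton path of $\Gamma$. Since $d^2\le n$, we have
$\e^2m^2=\Theta(n^2\log n/d)\gg nd\ge|F|$. Thus at least $\e^2m^2/9$ of these
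pairs are not in $F$.

Take such a pair $xy$ and a Hamilton path $Q$ of $\Gamma$ from $x$ to $y$. Let
$F_1'$ be obtained from $Q$ by deleting the temporary edges and adding $xy$.
Then $F_1'$ lies in the Hamilton cycle $Q\cup\{xy\}$. It also lies in
$F_1\cup(G_0\setminus F)\cup\{xy\}$, so it is a subgraph of $G'\cup\{xy\}$
that is edge disjoint from $F_2,\ldots,F_t$. Finally,
$$|F_1'|\ge|Q|-|P\setminus F_1|+1=|F_1|+1,$$
so $F_1',F_2,\ldots,F_t$ is a partial packing of smaller deficit.
\proofend

This proves Lemma \ref{ham}, and with it Theorem \ref{main}.

\section{Concluding remarks}\label{remarks}
The quantity $d=(np)^{1/2}$ plays two roles. It is the order of the degrees in
the auxiliary graphs, and also the order of the number of copies of the
template that compete for a given $k$-set. Each role costs a relative error of
order $(\log n/d)^{1/2}$. This accounts for both the hypothesis
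$np\gg\log^2n$ and the value of $\e$.

The reason for using three classes in Case 2 is Lemma \ref{start}. With two
classes, both matchings of a $2$-factor would come from the same bipartite
graph, and we could not relabel one without relabelling the other.

That relabelling and the sprinkled graphs $G_1,\ldots,G_g$ rely on true
randomness, so we have not reproved the separate results of \cite{FK10} on
pseudo-random hypergraphs. The method also says nothing about $k>2\ell$, where
a type $\ell$ Hamilton cycle is no longer encoded by a matching or a cycle in
our auxiliary graphs.

\end{document}
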